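\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\round}{round}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sparse juntas by rounding coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinur, Filmus and Harsha characterized the Boolean functions on the $p$-biased hypercube that are $\epsilon$-close to degree~$d$: up to an error of $O(\epsilon)$, uniformly in $p$, they are roundings of certain \emph{sparse juntas}. Their proof combines the Kindler--Safra theorem with an agreement theorem.

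We give a short proof of the full characterization that uses neither. The sparse junta is obtained by rounding the coefficients of the low-degree part of the function to integers, from the top degree down, and then making a single correction. The only result we quote is Bonami's inequality for the uniform measure.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Boolean function of degree~$d$ on $\{0,1\}^n$ depends on a bounded number of coordinates~\cite{NS}. Under the uniform measure this statement is stable: a Boolean function that is $\epsilon$-close to degree~$d$ is $O(\epsilon)$-close to a junta. This is due to Friedgut, Kalai and Naor~\cite{FKN} for $d=1$, and to Kindler and Safra~\cite{KS} in general (see also~\cite{KK}).

Under the biased measure $\mu_p$ with $p$ small, juntas no longer suffice. The function $y_1\lor\dots\lor y_m$ with $m\approx\sqrt{\epsilon}/p$ is $O(\epsilon)$-close to the linear polynomial $y_1+\dots+y_m$, although it involves many coordinates. Filmus~\cite{F16} showed that for $d=1$ this is essentially the only new example. Dinur, Filmus and Harsha~\cite{DFH} found the answer for every $d$. The approximating polynomial may have many monomials, but on a typical input only a few of them are non-zero.

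Their proof writes the biased hypercube as an average of unbiased ones, applies the Kindler--Safra theorem on each of these, and glues the resulting juntas together with an agreement theorem. In this paper we show that no gluing is needed. The distance of a polynomial from the lattice of integer polynomials is given, up to a constant factor, by an explicit formula, and this formula averages exactly over the unbiased hypercubes.

\subsection{Main result}

Every $g\colon\{0,1\}^n\to\mathbb{R}$ can be written uniquely as $\sum_U\tilde g(U)y_U$, where $y_U=\prod_{i\in U}y_i$. We call $y$ a \emph{minimal non-Boolean input} of $g$ if $g(y)\notin\{0,1\}$, while $g(z)\in\{0,1\}$ for every $z\neq y$ with $z\le y$ coordinatewise. Two functions are \emph{$\epsilon$-close} if $\EE_{\mu_p}[(f-g)^2]\le\epsilon$, and \emph{degree~$d$} always means degree at most~$d$. We prove the following statement, which is Theorem~1.1 of~\cite{DFH}.

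\begin{theorem}[Dinur--Filmus--Harsha]\label{thm:main}
For every $d$ there is a constant $C$ for which the following holds. Let $0<p\le1/2$, and let $f\colon(\{0,1\}^n,\mu_p)\to\{0,1\}$ be $\epsilon$-close to degree~$d$. Then there is a degree~$d$ polynomial $g$ such that $\round(g,\{0,1\})$ is $O_d(\epsilon)$-close to $f$, and:
\begin{enumerate}[(i)]
\item\label{itm:boolean} $g$ is Boolean on all inputs of Hamming weight at most $d$.
\item\label{itm:sparse} For all $T$ and $e$, at most $C/p^e$ sets $U\supseteq T$ of size $|T|+e$ have $\tilde g(U)\neq0$.
\item\label{itm:minimal} For all $e$, at most $C\epsilon/p^e$ minimal non-Boolean inputs of $g$ have weight $e$.
\end{enumerate}
In the other direction, if a degree~$d$ polynomial $g$ satisfies \ref{itm:boolean}--\ref{itm:minimal} for some $C$, then $\round(g,\{0,1\})$ is $O_{d,C}(\epsilon)$-close to $g$, and hence to degree~$d$.
\end{theorem}

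As in~\cite{DFH}, the proof also shows that $\Pr[f\neq g]$ and $\EE[(f-g)^2]$ are both $O_d(\epsilon)$. We do not optimize the dependence on $d$, and we do not treat the monotone and junta approximation theorems of~\cite{DFH}.

\subsection{Proof sketch}

Let $F$ be the degree~$d$ polynomial closest to $f$. We first look for a nearby polynomial with integer coefficients, and only then worry about Boolean values.

Rounding each $\tilde F(U)$ separately does not work. For instance, $\gamma\sum_{i\le m}(y_i-p)$ can be close to zero while its constant term $-\gamma pm$ is huge. Instead we expand $F$ in the orthogonal basis $\prod_{i\in U}(y_i-p)$, and subtract integer multiples of monomials, starting with the top degree, until all coefficients lie in $[-\frac12,\frac12]$. Let $G$ be the sum of the subtracted terms. A short computation shows that $\EE[(F-G)^2]=O(\Phi_p(F))$, where
\[
 \Phi_p(F)=\sum_T p^{|T|}\EE_{\mu_p}[\dist(\partial_TF,\ZZ)^2]
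\]
and $\partial_T$ is the discrete derivative. The quantity $\Phi_p(F)$ is the average of $\Phi_{1/2}$ over random restrictions of $F$. This reduces the bound $\Phi_p(F)=O(\epsilon)$ to the unbiased case, which we settle by induction on $n$.

Sparsity of $G$ comes from the boundedness of $f$. The derivatives of $f$ are bounded, so those of $F$ and $G$ have bounded norm, and an integer polynomial of bounded norm has few monomials.

Finally, we compose $G$ with a fixed univariate polynomial and discard the monomials of degree above $d$. This gives a polynomial $g$ satisfying \ref{itm:boolean}. The cost of this correction, property~\ref{itm:minimal} and the converse all follow from one second moment estimate.

\subsection*{Relation to earlier work}

The closest work is~\cite{DFH}. We take from it the random restriction to unbiased hypercubes, the use of $g^2-g$ to detect minimal non-Boolean inputs, and the idea of comparing $L_0$ and $L_2$ for sparse polynomials. We dispense with the Kindler--Safra and Nisan--Szegedy theorems, the agreement theorem and its expansion lemma, the Harris--FKG inequality, and the level-by-level correction of coefficients.

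Our unbiased statement, Lemma~\ref{lem:unbiased}, is an integer-valued form of the Kindler--Safra theorem. We claim no novelty for the scheme of its proof, an induction followed by hypercontractive self-improvement. As we recall it, this is the scheme of the proof of Kindler--Safra in the preliminary version~\cite{DFH19}. Approximation by integer-valued polynomials is also in the spirit of Keller and Klein~\cite{KK}. The rounding procedure is Babai's nearest plane algorithm~\cite{Babai}, applied to the basis of monomials. Bounds on all derivatives are a familiar hypothesis from polynomial concentration~\cite{KV} and global hypercontractivity~\cite{KLLM}, though we use no result from either.

Filmus has given simplified proofs for the cases $d=1$~\cite{F21} and $p=1/2$~\cite{F22}. Filmus and Minzer~\cite{FM} recently proved tail theorems on the biased hypercube using global hypercontractivity. Their conclusion is of a different kind: an approximation by decision lists whose width depends on the error.

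\subsection*{Paper organization}

Section~\ref{sec:prel} fixes notation and treats the unbiased hypercube. Section~\ref{sec:sparsity} contains three lemmas on sparsity, and Section~\ref{sec:rounding} analyzes the rounding procedure. Theorem~\ref{thm:main} is proved in Section~\ref{sec:structure}.

\section{Preliminaries}
\label{sec:prel}

Under $\mu_p$, the coordinates of $y\in\{0,1\}^n$ are independent, each equal to $1$ with probability $p$. Expectations and probabilities refer to $\mu_p$ unless stated otherwise. We write $\one_S$ for the indicator vector of $S$, and $\round(g,\{0,1\})$ for $g$ with each value rounded to the nearest of $0,1$. Big~$O$ constants may depend on $d$, but never on $n$, $p$ or $\epsilon$. The inequality $(a+b)^2\le2a^2+2b^2$ is used without comment.

\paragraph{Monomial expansion.} By M\"obius inversion,
\begin{equation}\label{eq:mobius}
 \tilde F(U)=\sum_{V\subseteq U}(-1)^{|U\setminus V|}F(\one_V).
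\end{equation}
An \emph{integer polynomial} is a function all of whose monomial coefficients are integers. It takes integer values. By~\eqref{eq:mobius}, a degree~$d$ polynomial satisfying property~\ref{itm:boolean} is an integer polynomial, with coefficients of magnitude at most $2^d$.

\paragraph{Derivatives.} Let $\partial_iF=F|_{y_i=1}-F|_{y_i=0}$ and $\partial_T=\prod_{i\in T}\partial_i$, so that $\partial_TF=\sum_{U\supseteq T}\tilde F(U)y_{U\setminus T}$. This function does not depend on the coordinates in $T$. If $f$ is Boolean then $|\partial_Tf|\le2^{|T|}$ pointwise.

\paragraph{Centered expansion.} Put $v=p(1-p)$, and note that $v\le p\le2v$. The functions $\phi_U=\prod_{i\in U}(y_i-p)$ form an orthogonal basis, with $\EE[\phi_U^2]=v^{|U|}$. We write $F=\sum_U\check F(U)\phi_U$, and call the $\check F(U)$ the \emph{centered coefficients}. Since $\partial_TF=\sum_{U\supseteq T}\check F(U)\phi_{U\setminus T}$,
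\begin{equation}\label{eq:parseval}
 \EE[\partial_TF]=\check F(T),\qquad
 \EE[(\partial_TF)^2]=\sum_{U\supseteq T}v^{|U\setminus T|}\check F(U)^2.
\end{equation}
The degree~$d$ polynomial closest to $f$ is $f^{\le d}=\sum_{|U|\le d}\check f(U)\phi_U$.

\paragraph{Restrictions.} Let $F|_S\colon\{0,1\}^S\to\mathbb{R}$ be $F$ with the coordinates outside $S$ set to zero. Choose $S\sim\mu_{2p}$, choose $y$ uniformly in $\{0,1\}^S$, and pad it with zeros. The result has law $\mu_p$, and so
\begin{equation}\label{eq:restriction}
 \EE_{\mu_p}[F]=\EE_{S\sim\mu_{2p}}\Bigl[\EE_{\mu_{1/2}}[F|_S]\Bigr].
\end{equation}

\subsection{Unbiased structure theorem}

In this subsection the measure is $\mu_{1/2}$. We use Bonami's inequality~\cite{Bonami}, \cite[Chapter~9]{OD}: every degree~$d$ polynomial $R$ satisfies $\EE[R^4]\le9^d\,\EE[R^2]^2$. Let $\delta(F)=\EE[\dist(F,\ZZ)^2]$ and $c_d=9^{-d}/576$.

\begin{lemma}\label{lem:unbiased}
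If $F$ has degree~$d$ and $\delta(F)\le c_d$, then some degree~$d$ integer polynomial $G$ satisfies $\EE[(F-G)^2]\le2\delta(F)$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $d$ at once. If $n=0$ or $d=0$ then $F$ is constant, and we round it.

Otherwise, put $\delta=\delta(F)$ and $F_b=F|_{y_n=b}$. Since $\delta(F_0)+\delta(F_1)=2\delta$, we can fix $b\in\{0,1\}$ with $\delta(F_b)\le\delta$. The polynomial $D=F_1-F_0$ has degree $d-1$, and $\delta(D)\le2\delta(F_0)+2\delta(F_1)=4\delta\le c_{d-1}$. By induction there are integer polynomials $A,B$ in $y_1,\dots,y_{n-1}$, of degrees $d,d-1$, with $\EE[(F_b-A)^2]\le2\delta$ and $\EE[(D-B)^2]\le8\delta$.

Let $G=A+(y_n-b)B$ and $R=F-G$. Since $F=F_b+(y_n-b)D$ and $\EE[(y_n-b)^2]=\frac12$,
\[
 \EE[R^2]\le2\EE[(F_b-A)^2]+\EE[(D-B)^2]\le12\delta.
\]
This bound improves itself. Every real $t$ satisfies $t^2\le\dist(t,\ZZ)^2+4t^4$, as one sees by considering $|t|\le\frac12$ and $|t|>\frac12$. Since $\dist(R,\ZZ)=\dist(F,\ZZ)$, Bonami's inequality gives
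\[
 \EE[R^2]\le\delta+4\cdot9^d(12\delta)^2=\delta+\delta^2/c_d\le2\delta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:unbiased}
If $F$ has degree~$d$ and $f$ is Boolean, then some degree~$d$ integer polynomial $G$ satisfies $\EE[(F-G)^2]=O(\EE[(F-f)^2])$.
\end{corollary}
\begin{proof}
Let $\eta=\EE[(F-f)^2]$, so that $\delta(F)\le\eta$. If $\eta\le c_d$, apply the lemma. If not, take $G=0$, since $\EE[F^2]\le2+2\eta\le(2/c_d+2)\eta$.
\end{proof}

\section{Sparsity}
\label{sec:sparsity}

We measure sparsity by a weighted count of monomials.

\begin{definition}
For $u\colon\{0,1\}^n\to\mathbb{R}$ and a set $T$, let
\[
 M_T(u)=\sum_U|\tilde u(U)|\,p^{|U\setminus T|}.
\]
The \emph{mass} of $u$ is $M(u)=M_\emptyset(u)$. We say that $u$ is \emph{$K$-sparse} if for every $T$,
\[
 M(\partial_Tu)=\sum_{U\supseteq T}|\tilde u(U)|\,p^{|U\setminus T|}\le K.
\]
\end{definition}

Each $M_T$ is a norm, and $\EE[|u|]\le M(u)$. Grouping the sets $U$ according to $A=U\cap T$ gives
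\begin{equation}\label{eq:mass}
 M(\partial_Tu)\le M_T(u)\le\sum_{A\subseteq T}M(\partial_Au).
\end{equation}

\subsection{Elementary properties}

An integer polynomial of small norm has small mass.

\begin{lemma}\label{lem:counting}
If $h$ is a degree~$d$ integer polynomial then $M(h)\le4^d\,\EE[h^2]$.
\end{lemma}
\begin{proof}
Suppose first that $p=1/2$. Write $h=\sum_{|U|\le d}a_Ux_U$, where $x_U=\prod_{i\in U}x_i$ and $x_i=2y_i-1$. Substituting $y_i=(1+x_i)/2$ in the monomial expansion shows that $a_U\in2^{-d}\ZZ$, whence $|a_U|\le2^da_U^2$. Since $M(x_U)=2^{|U|}$, we get $M(h)\le4^d\sum_Ua_U^2=4^d\,\EE[h^2]$.

For general $p$, apply this to $h|_S$:
\[
 \sum_{U\subseteq S}|\tilde h(U)|\,2^{-|U|}\le4^d\EE_{\mu_{1/2}}[(h|_S)^2].
\]
Now average over $S\sim\mu_{2p}$, using $\Pr[U\subseteq S]=(2p)^{|U|}$ and~\eqref{eq:restriction}.
\end{proof}

Multiplication by a sparse polynomial increases $M_T$ by a bounded factor.

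\begin{lemma}\label{lem:product}
Let $g$ be a $K$-sparse degree~$d$ polynomial, and let $Q$ be a real univariate polynomial. If $u$ has degree~$2d$ and $|T|\le d$, then $M_T(Q(g)\,u)=O_{K,Q}(M_T(u))$.
\end{lemma}
\begin{proof}
Let $w$ be any function. We have $y_Uy_V=y_{U\cup V}$ and $|(U\cup V)\setminus T|=|V\setminus T|+|U\setminus(V\cup T)|$. Together with~\eqref{eq:mass}, this gives
\[
 M_T(gw)\le\sum_V|\tilde w(V)|\,p^{|V\setminus T|}\,M_{V\cup T}(g)\le2^{|T|+\deg w}K\,M_T(w).
\]
Apply this with $w=u,gu,g^2u,\dots$, and sum over the terms of $Q$.
\end{proof}

\subsection{From probability to mass}

The next lemma takes the place of the reverse union bound of~\cite{DFH}.

\begin{lemma}\label{lem:second-moment}
If $g$ is a $K$-sparse degree~$d$ integer polynomial then
\[
 M(g^2-g)=O_K(\Pr[g\notin\{0,1\}]).
\]
\end{lemma}
\begin{proof}
Let $h=g^2-g$, an integer polynomial of degree $2d$. Lemma~\ref{lem:product}, with $Q(t)=(t^2-t)^3$ and $u=h$, gives $\EE[h^4]\le M(h^4)=O_K(M(h))$. By Lemma~\ref{lem:counting} and Cauchy--Schwarz,
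\[
 M(h)^2=O(\EE[h^2]^2)=O(\Pr[h\ne0]\,\EE[h^4])=O_K(\Pr[h\neq0]\,M(h)).\qedhere
\]
\end{proof}

Two observations show why $g^2-g$ is the right polynomial to consider. First, $\dist(t,\{0,1\})^2\le|t|\,|t-1|$ for all real $t$, and so
\begin{equation}\label{eq:dist}
 \EE[\dist(g,\{0,1\})^2]\le M(g^2-g).
\end{equation}
Second, if $\one_S$ is a minimal non-Boolean input of $g$, then $h=g^2-g$ vanishes strictly below $\one_S$, so~\eqref{eq:mobius} gives $\tilde h(S)=h(\one_S)\neq0$. For a degree~$d$ integer polynomial $g$, the collection $\mathcal{N}(g)$ of all such $S$ therefore satisfies
\begin{equation}\label{eq:minimal}
 |S|\le2d\ \text{ for all }S\in\mathcal{N}(g),\qquad\sum_{S\in\mathcal{N}(g)}p^{|S|}\le M(g^2-g).
\end{equation}

\section{Rounding theorem}
\label{sec:rounding}

Recall that $\Phi_p(F)=\sum_Tp^{|T|}\EE_{\mu_p}[\dist(\partial_TF,\ZZ)^2]$, where the sum includes $T=\emptyset$.

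\begin{lemma}\label{lem:phi}
Let $F$ have degree~$d$.
\begin{enumerate}[(a)]
\item\label{itm:phi-upper} For every integer polynomial $G$ of degree~$d$, we have $\Phi_p(F)=\Phi_p(F-G)\le3^d\,\EE[(F-G)^2]$.
\item\label{itm:phi-average} $\Phi_p(F)=\EE_{S\sim\mu_{2p}}[\Phi_{1/2}(F|_S)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality in~\ref{itm:phi-upper} holds because every $\partial_TG$ is integer-valued. For the inequality, put $R=F-G$. By~\eqref{eq:parseval} and $p\le2v$,
\[
 \Phi_p(R)\le\sum_Tp^{|T|}\EE[(\partial_TR)^2]=\sum_U(p+v)^{|U|}\check R(U)^2\le3^d\,\EE[R^2].
\]

For~\ref{itm:phi-average}, fix $T$, and sample $S$ and $y$ as in~\eqref{eq:restriction}. The set $T$ contributes to $\Phi_{1/2}(F|_S)$ only when $T\subseteq S$, which has probability $(2p)^{|T|}$. In that case $\partial_T(F|_S)=(\partial_TF)|_S$. This function depends only on the coordinates outside $T$, whose law given $T\subseteq S$ is still $\mu_p$. The expected contribution of $T$ is thus $(2p)^{|T|}2^{-|T|}\EE_{\mu_p}[\dist(\partial_TF,\ZZ)^2]$, as required.
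\end{proof}

The main result of this section reverses the inequality in~\ref{itm:phi-upper}, for $F$ and all its derivatives at once.

\begin{theorem}[Rounding theorem]\label{thm:rounding}
For every degree~$d$ polynomial $F$ there is a degree~$d$ integer polynomial $G$ such that for every $T$,
\[
 \EE[(\partial_TF-\partial_TG)^2]=O(\Phi_p(\partial_TF)).
\]
\end{theorem}
\begin{proof}
Call a polynomial \emph{reduced} if all its centered coefficients lie in $[-\frac12,\frac12]$.

\paragraph{Construction.} Start with $F$, and go over the sets $U$ of size at most $d$, larger sets first. At the step for $U$, subtract the integer multiple of $y_U$ that brings the coefficient of $\phi_U$ into $[-\frac12,\frac12]$. Since $y_U=\phi_U+\sum_{V\subsetneq U}p^{|U\setminus V|}\phi_V$, this is possible, and it leaves the coefficients treated earlier unchanged. We end with a degree~$d$ integer polynomial $G$ such that $F-G$ is reduced.

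\paragraph{Analysis.} Each $\partial_T(F-G)$ is reduced as well, since its non-zero centered coefficients are among those of $F-G$. Moreover, $\Phi_p(\partial_T(F-G))=\Phi_p(\partial_TF)$. It is therefore enough to show that $\EE[R^2]=O(\Phi_p(R))$ for every reduced degree~$d$ polynomial $R$.

For every set $V$ and every input $y$,
\[
 |\check R(V)|=\dist(\check R(V),\ZZ)\le\dist(\partial_VR(y),\ZZ)+|\partial_VR(y)-\check R(V)|.
\]
Square this and take expectations. By~\eqref{eq:parseval},
\[
 \check R(V)^2\le2\EE[\dist(\partial_VR,\ZZ)^2]+2\sum_{U\supsetneq V}v^{|U\setminus V|}\check R(U)^2.
\]
Let $W_k=\sum_{|V|=k}v^k\check R(V)^2$. Multiply the last inequality by $v^k\le p^k$ and sum over the sets $V$ of size $k$. A set $U$ of size at most $d$ has at most $2^d$ subsets, so
\[
 W_k\le2\Phi_p(R)+2^{d+1}(W_{k+1}+\dots+W_d).
\]
Taking $k=d,d-1,\dots,0$ in turn gives $W_k=O(\Phi_p(R))$ for all $k$. Since $\EE[R^2]=W_0+\dots+W_d$, we are done.
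\end{proof}

\section{Structure theorem}
\label{sec:structure}

In the language of Section~\ref{sec:sparsity}, the direct part of Theorem~\ref{thm:main} takes the following form.

\begin{theorem}\label{thm:structure}
Let $f\colon(\{0,1\}^n,\mu_p)\to\{0,1\}$ be $\epsilon$-close to degree~$d$, where $0<p\le1/2$. There is an $O(1)$-sparse degree~$d$ integer polynomial $g$, Boolean on inputs of weight at most $d$, such that $\Pr[f\neq g]=O(\epsilon)$.
\end{theorem}

We prove this in two steps, then deduce the direct part of Theorem~\ref{thm:main}, and finally prove the converse.

\subsection{Step 1: Rounding}

Let $F=f^{\le d}$. For each $S$, apply Corollary~\ref{cor:unbiased} to $F|_S$ and $f|_S$. Lemma~\ref{lem:phi}\ref{itm:phi-upper} then gives
\[
 \Phi_{1/2}(F|_S)=O\Bigl(\EE_{\mu_{1/2}}[(F|_S-f|_S)^2]\Bigr).
\]
Averaging over $S\sim\mu_{2p}$, using Lemma~\ref{lem:phi}\ref{itm:phi-average} and~\eqref{eq:restriction}, we obtain $\Phi_p(F)=O(\epsilon)$.

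Let $G$ be the polynomial given by Theorem~\ref{thm:rounding}. The case $T=\emptyset$ of that theorem shows that $\EE[(F-G)^2]=O(\epsilon)$. Since $f$ and $G$ are integer-valued,
\begin{equation}\label{eq:G-close}
 \Pr[f\neq G]\le\EE[(f-G)^2]=O(\epsilon).
\end{equation}

Next, let $|T|\le d$. By~\eqref{eq:parseval}, $\EE[(\partial_TF)^2]\le\EE[(\partial_Tf)^2]\le4^d$. Hence $\Phi_p(\partial_TF)=O(1)$, by Lemma~\ref{lem:phi}\ref{itm:phi-upper} with the zero integer polynomial. Theorem~\ref{thm:rounding} now gives $\EE[(\partial_TG)^2]=O(1)$, and Lemma~\ref{lem:counting} gives $M(\partial_TG)=O(1)$. For $|T|>d$ we have $\partial_TG=0$. Thus $G$ is $K$-sparse, for some $K\ge1$ depending only on $d$.

\subsection{Step 2: Correcting inputs of low weight}

Every coefficient of $G$ satisfies $|\tilde G(U)|\le M(\partial_UG)\le K$. On inputs of weight at most $d$, therefore, $G$ takes values in the finite set $I=\ZZ\cap[-2^dK,2^dK]$. Fix a univariate polynomial $P$ with $P(1)=1$ and $P(t)=0$ for all other $t\in I$. Since $P(t)-t$ vanishes at $0$ and $1$, we can write
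\[
 P(t)-t=Q(t)\,(t^2-t).
\]
Both $P$ and $Q$ depend only on $d$. Define $g$ by deleting all monomials of degree larger than $d$ from the monomial expansion of $P(G)$.

\paragraph{Boolean values.} The deleted monomials vanish on inputs of weight at most $d$. On these inputs $g=P(G)\in\{0,1\}$. In particular, $g$ is an integer polynomial.

\paragraph{Sparsity.} Deleting monomials does not increase $M_T$. For $|T|\le d$, \eqref{eq:mass} and Lemma~\ref{lem:product} with $u=1$ give $M(\partial_Tg)\le M_T(P(G))=O(1)$. For $|T|>d$ we have $\partial_Tg=0$.

\paragraph{Closeness.} Since $G$ has degree~$d$, the integer polynomial $g-G$ is obtained by deleting monomials from $P(G)-G=Q(G)(G^2-G)$. By Lemmas~\ref{lem:product} and~\ref{lem:second-moment},
\[
 \Pr[g\neq G]\le\EE[|g-G|]\le M\bigl(Q(G)(G^2-G)\bigr)=O(M(G^2-G))=O(\Pr[G\notin\{0,1\}]).
\]
By~\eqref{eq:G-close}, the right-hand side is $O(\epsilon)$, and so $\Pr[f\ne g]=O(\epsilon)$. This proves Theorem~\ref{thm:structure}.

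\subsubsection*{Concluding the proof}

We check that $g$ is as required in Theorem~\ref{thm:main}. As $f$ is Boolean, $\Pr[f\ne\round(g,\{0,1\})]\le\Pr[f\ne g]=O(\epsilon)$. Property~\ref{itm:boolean} was shown above. Property~\ref{itm:sparse} holds because each set it counts contributes at least $p^e$ to $M(\partial_Tg)=O(1)$. Finally, $\Pr[g\notin\{0,1\}]\le\Pr[f\neq g]$, so Lemma~\ref{lem:second-moment} gives $M(g^2-g)=O(\epsilon)$, and property~\ref{itm:minimal} follows from~\eqref{eq:minimal}.

By~\eqref{eq:dist}, $g$ is also $O(\epsilon)$-close to $\round(g,\{0,1\})$, and so $\EE[(f-g)^2]=O(\epsilon)$.

\subsection{Converse part}

Let $g$ be a degree~$d$ polynomial satisfying \ref{itm:boolean}--\ref{itm:minimal} with constant $C$. By~\ref{itm:boolean}, its coefficients are integers of magnitude at most $2^d$. By~\ref{itm:sparse}, it is then $(d+1)2^dC$-sparse.

If $g(y)\notin\{0,1\}$ then $y\ge\one_S$ for some $S\in\mathcal{N}(g)$, and $|S|\le2d$ by~\eqref{eq:minimal}. The union bound and~\ref{itm:minimal} give
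\[
 \Pr[g\notin\{0,1\}]\le\sum_{S\in\mathcal{N}(g)}p^{|S|}\le(2d+1)C\epsilon.
\]
By~\eqref{eq:dist} and Lemma~\ref{lem:second-moment},
\[
 \EE[(g-\round(g,\{0,1\}))^2]\le M(g^2-g)=O_C(\epsilon).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
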